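\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\E{{\mathcal E_\gamma}}
\def\ii{{\mathrm i}}
\def\d{\,{\rm d}}

\begin{document}

\title[A short proof of stabilization for water waves]
{A short proof of stabilization for gravity-capillary water waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Zhao proved that a localized pressure feedback damps small periodic gravity-capillary waves with constant vorticity at an exponential rate. We give a short proof of their theorem. At each time frequency, at most two Fourier modes of the linearized equations are resonant, whatever the vorticity. This leads to a linear estimate that gains half a derivative, and the nonlinear terms are then absorbed by one interpolation inequality. No multiplier identity, Pohozaev identity, compactness argument or unique continuation theorem is used. The proof applies to every nonzero nonnegative cut-off, so the condition linking the cut-off to gravity and surface tension can be dropped.
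\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the damping of waves on a two-dimensional layer of ideal fluid with a flat bed, mean depth $h>0$ and constant vorticity $\gamma\in\R$. In the variables of Zakharov, Craig and Sulem \cite{Zakharov68,CraigSulem93}, adapted to constant vorticity in \cite{CIP08,Wahlen07}, the elevation $\eta$ and the surface potential $\psi$ satisfy
\begin{equation}\label{WW}
\begin{cases}
\eta_t=G(\eta)\psi+\gamma\eta\eta_x,\\[1mm]
\psi_t+g\eta+N(\eta)\psi-\kappa H(\eta)-\gamma\eta\psi_x-\gamma\partial_x^{-1}G(\eta)\psi=-P_{\rm ext}
\end{cases}
\end{equation}
for $x\in\T=\R/(2\pi\mathbb Z)$. The constants $g,\kappa>0$ measure gravity and surface tension, and the operators $G$, $N$, $H$ are recalled in Section~\ref{Section-model}. The external pressure is given by the feedback law
\begin{equation}\label{feedback}
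P_{\rm ext}=\chi(x)\eta_t,\qquad \chi\in C^\infty(\T),\quad\chi\ge0,\quad\chi\not\equiv0.
\end{equation}
Such a pressure can only remove energy from the fluid. The question is whether it does so at an exponential rate.

A localized pressure is known to control small gravity-capillary waves exactly. This was shown by Alazard, Baldi and Han-Kwan \cite{ABH18} for irrotational flows, by Zhu \cite{Zhu20} in higher dimensions under a geometric control condition, and by Haus and Pasquali \cite{HP26} for constant vorticity. The two-dimensional proofs combine paradifferential reductions with Ingham inequalities. They rely on the growing gaps between the linear frequencies, which were already used in the linear theory of Reid \cite{Reid95}. For linear models of damped gravity waves, decay rates have been obtained by frequency-domain methods; see Su, Tucsnak and Weiss \cite{STW20}, Alazard, Marzuola and Wang \cite{AMW25}, and Kleinhenz and Wang \cite{KW23}.

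For the nonlinear equations, stabilization has been proved by the multiplier method. Alazard \cite{Alazard17} obtained exponential decay for even solutions of \eqref{WW} with $\gamma=0$. His cut-off has the form $\chi=1-m_x$, where $m$ is a periodic truncation of the function $x$, and is subject to
\begin{equation}\label{old-condition}
\kappa\|m_{xx}\|_{L^\infty}^2\le g.
\end{equation}
The method also applies to gravity waves \cite{Alazard18} and hydroelastic waves \cite{LY26}. The work closest to the present one is that of Ding and Zhao \cite{DZ26}. For the same cut-offs, they allow any $\gamma$ and remove the evenness assumption: the energy relative to the flat Couette flow decays exponentially as long as $(\eta,\psi-\langle\psi\rangle)$ stays small in $H^{s+1/2}\times H^s$, where $s>5/2$ \cite[Theorem~4.11]{DZ26}. They extend Alazard's multiplier and Pohozaev identities, and eliminate a lower-order remainder by compactness and unique continuation. We know of no other proof of this result.

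We show that their theorem follows directly from an elementary estimate for the linearized equations. The precise statement is Theorem~\ref{Thm-main}. Write $X^r$ for the zero-mean pairs in $H^{r+1/2}\times H^r$, so that $X^{1/2}$ is the energy space. The argument has the following features.
\begin{itemize}
\item \emph{A linear gain of half a derivative.} The linearized dispersion relation can be written so that the vorticity term does not depend on the wave number. A monotonicity argument then shows that each time frequency resonates with at most two Fourier modes. As a result, the $L^2_tX^{1/2}$ norm of a solution is controlled by the dissipation and by the $L^2_tX^0$ norm of the source.
\vspace{1mm}

\item \emph{The nonlinearity as a source.} For $U=(\eta,\psi-\langle\psi\rangle)$, the $X^0$ norm of the nonlinear terms is at most a multiple of
\[
\|U\|_{X^{3/2}}^2\le\|U\|_{X^{5/2}}\|U\|_{X^{1/2}}.
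\]
The hypothesis of \cite{DZ26} makes the first factor on the right small, so these terms can be absorbed. The energy balance is the only nonlinear identity needed.
\vspace{1mm}

\item \emph{General cut-offs.} Neither the form $\chi=1-m_x$ nor \eqref{old-condition} is required. The constants depend on $\chi$ only through $\|\chi\|_{L^\infty}$ and the explicit number $d_\chi$ in \eqref{dchi}.
\end{itemize}

The tools are familiar. Passing from a resolvent inequality to an observation inequality by a cut-off and a Fourier transform in time is the method of Burq and Zworski \cite{BZ04} and Miller \cite{Miller05}. Separating the resonant modes from the others is the wave packet argument of \cite{CFNS91,RTTT05}, and resolvent inequalities that improve at high frequency are studied in \cite{Miller12}. Interpolation against a higher norm is a standard way to offset a loss of derivatives. The point of this paper is that, for \eqref{WW}, the linear gain and the nonlinear loss match at the regularity assumed in \cite{DZ26}. The energy balance, the coercivity of the energy and the final iteration are common to our proof and to \cite{Alazard17,DZ26}, and we prove them again here. Only standard facts on Sobolev spaces and elliptic boundary value problems are taken for granted.

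Section~\ref{Section-model} fixes the notation and treats the energy. The linear estimate is proved in Section~\ref{Section-linear}. In Section~\ref{Section-decay} we bound the nonlinear terms and deduce the theorem.

\section{Surface equations and relative energy}\label{Section-model}

\subsection{Setting of the problem}

For a function $f=\sum_jf_je^{\ii jx}$ on $\T$, let $\langle f\rangle=f_0$, $\widetilde f=f-f_0$ and $\|f\|_{H^r}^2=\sum_j(1+j^2)^r|f_j|^2$. The zero-mean subspace of $H^r$ is $H^r_0$, and $\partial_x^{-1}$ acts on it with symbol $(\ii j)^{-1}$. We set
\[
X^r=H_0^{r+1/2}\times H_0^r,\qquad
\|(a,b)\|_{X^r}^2=\sum_{j\ne0}|j|^{2r}\bigl(|j||a_j|^2+|b_j|^2\bigr).
\]
These norms increase with $r$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{interpolation}
\|U\|_{X^{3/2}}^2\le\|U\|_{X^{5/2}}\|U\|_{X^{1/2}}.
\end{equation}
Throughout, $C$ and $c$ denote positive constants that depend only on $g,\kappa,h,\gamma$ and $\chi$.

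Given $\eta>-h$, let $\Phi$ be the harmonic function in
\[
D_\eta=\{(x,y)\in\T\times\R:-h<y<\eta(x)\}
\]
with $\Phi=\psi$ on $y=\eta$ and $\Phi_y=0$ on $y=-h$. The fluid velocity is $(\Phi_x-\gamma y,\Phi_y)$, and the operators in \eqref{WW} are
\begin{gather*}
G(\eta)\psi=(\Phi_y-\eta_x\Phi_x)\big|_{y=\eta},\qquad
H(\eta)=\partial_x\biggl(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\biggr),\\
N(\eta)\psi=\frac12\psi_x^2-\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}.
\end{gather*}
We abbreviate $w=G(\eta)\psi$ and $U=(\eta,\widetilde\psi)$. The function $w$ has zero mean and depends only on $U$. The operator $G_0=G(0)$ has symbol $j\tanh(hj)$. On the surface we have $\psi_x=\Phi_x+\eta_x\Phi_y$ and $w+\eta_x\psi_x=(1+\eta_x^2)\Phi_y$, whence
\begin{equation}\label{Ntrace}
N(\eta)\psi=\Bigl(\frac12|\nabla\Phi|^2-w\Phi_y\Bigr)\Big|_{y=\eta}.
\end{equation}

We work with the same class of solutions as \cite{DZ26}.

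\begin{definition}[Regular solution]\label{Def-regular}
A regular solution on $[0,T]$ is a real solution of \eqref{WW} with $\eta>-h$ and
\[
(\eta,\psi,P_{\rm ext})\in C\bigl([0,T];H_0^{s+1/2}\times H^s\times H^{s-1}\bigr)
\quad\text{for some }s>5/2.
\]
\end{definition}

For $s>5/2$ and $\eta>-h$, the map $(\eta,\psi)\mapsto G(\eta)\psi$ is continuous from $H^{s+1/2}\times H^s$ to $H^{s-1}$; see \cite[Chapter~3]{Lannes13}. By \eqref{WW}, a regular solution therefore satisfies
\begin{equation}\label{time-regularity}
(\eta,\psi)\in C^1\bigl([0,T];H^{s-1}\times H^{s-3/2}\bigr).
\end{equation}

We shall use the usual flattening of $D_\eta$ onto the strip $S=\T\times(-h,0)$. Put $\sigma=(1+z/h)\eta(x)$ and $\phi(x,z)=\Phi(x,z+\sigma)$. The chain rule gives
\begin{equation}\label{flat}
\operatorname{div}\bigl((I+Q)\nabla\phi\bigr)=0\ \text{ in }S,\qquad
\phi|_{z=0}=\psi,\qquad\phi_z|_{z=-h}=0,
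\end{equation}
and, with $e_2=(0,1)$,
\begin{equation}\label{flat-G}
G(\eta)\psi=e_2\cdot(I+Q)\nabla\phi\big|_{z=0},\qquad
Q=\begin{pmatrix}\eta/h&-\sigma_x\\[1mm]-\sigma_x&\dfrac{h\sigma_x^2-\eta}{h+\eta}\end{pmatrix}.
\end{equation}
The matrix $I+Q$ is positive definite. If $U\in X^{5/2}$, then $Q\in C^1(\overline S)$, and $\phi\in H^2(S)$ by elliptic regularity.

\subsection{Balance and coercivity of the energy}

The energy of the fluid, minus that of the flat Couette flow, is
\begin{equation}\label{energy}
\E=\int_\T\Bigl(\frac12\psi G(\eta)\psi+\frac g2\eta^2+\kappa\bigl(\sqrt{1+\eta_x^2}-1\bigr)-\frac\gamma2\eta^2\psi_x+\frac{\gamma^2}6\eta^3\Bigr)\d x.
\end{equation}
This is the Hamiltonian of \cite{CIP08,Wahlen07}, with the surface energy included. Its rate of change is the power of the external pressure.

\begin{prop}\label{Prop-balance}
Every regular solution of \eqref{WW}--\eqref{feedback} satisfies
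\begin{equation}\label{balance}
\frac{\d}{\d t}\E(t)=-\mathcal D(t),\qquad\mathcal D=\int_\T\chi\eta_t^2\d x.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{time-regularity}, $Q$ and $\psi$ are $C^1$ in time with values in $L^\infty(S)$ and $H^{1/2}$. The variational form of \eqref{flat} then shows that $\phi\in C^1([0,T];H^1(S))$. Since also $\phi(t)\in H^2(S)$, we have $\Phi_t\in H^1(D_\eta)$, with trace $\psi_t-\eta_t\Phi_y$ on the surface. We may thus differentiate
\[
K=\frac12\int_\T\psi w\d x=\frac12\int_{D_\eta}|\nabla\Phi|^2\d x\d y
\]
by the transport formula. Green's formula and \eqref{Ntrace} give
\[
K'=\int_{D_\eta}\nabla\Phi\cdot\nabla\Phi_t\d x\d y+\frac12\int_\T\eta_t|\nabla\Phi|^2\big|_{y=\eta}\d x
=\int_\T\bigl(w\psi_t+\eta_tN(\eta)\psi\bigr)\d x.
\]
Differentiating the other terms of \eqref{energy} and using $w+\gamma\eta\eta_x=\eta_t$, we find
\begin{align*}
\frac{\d}{\d t}\E&=\int_\T\eta_t\Bigl(\psi_t+g\eta+N(\eta)\psi-\kappa H(\eta)-\gamma\eta\psi_x+\frac{\gamma^2}2\eta^2\Bigr)\d x\\
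&=\int_\T\eta_t(\gamma\Theta-P_{\rm ext})\d x,\qquad\text{where }\Theta=\partial_x^{-1}w+\frac\gamma2\eta^2.
\end{align*}
As $\eta_t=\Theta_x$, the term containing $\Theta$ integrates to zero.
\end{proof}

The next lemma is the only quantitative information on $G(\eta)$ that we need.

\begin{lemma}\label{Lemma-DN}
There is $\delta_0\in(0,1]$ such that, if $U\in X^{5/2}$ and $\|\eta\|_{H^2}\le\delta_0$, then
\begin{equation}\label{DN}
\|(G(\eta)-G_0)\psi\|_{H^{1/2}}\le C\|\eta\|_{H^2}\|\widetilde\psi\|_{H^{3/2}}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\psi=\widetilde\psi$ and that $|\eta|\le h/2$. Recall that $H^1(\T)$ is an algebra embedded in $L^\infty(\T)$. Hence the entries of $Q$ are polynomials in $z$ whose coefficients have $H^1(\T)$ norm at most $C\|\eta\|_{H^2}$. Estimating products on each horizontal line and integrating in $z$, we obtain
\begin{equation}\label{product}
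\|Q\nabla\phi\|_{H^1(S)}\le C\|\eta\|_{H^2}\|\phi\|_{H^2(S)}.
\end{equation}
The solution of \eqref{flat} with $Q=0$ is
\[
\phi_0=\sum_{j\ne0}\psi_j\frac{\cosh(j(z+h))}{\cosh(jh)}e^{\ii jx},
\qquad\text{and}\quad\|\phi_0\|_{H^2(S)}\le C\|\psi\|_{H^{3/2}}.
\]
The difference $v=\phi-\phi_0$ satisfies $\Delta v=-\operatorname{div}(Q\nabla\phi)$, with $v=0$ on $z=0$ and $v_z=0$ on $z=-h$. The $H^2$ estimate for the Laplacian on $S$ and \eqref{product} yield
\[
\|v\|_{H^2(S)}+\|Q\nabla\phi\|_{H^1(S)}\le C\|\eta\|_{H^2}\bigl(\|\psi\|_{H^{3/2}}+\|v\|_{H^2(S)}\bigr).
\]
For small $\delta_0$, the last term is absorbed by the left-hand side. By \eqref{flat-G}, the function $(G(\eta)-G_0)\psi$ is the trace of $e_2\cdot(\nabla v+Q\nabla\phi)$ on $z=0$, so \eqref{DN} follows from the trace theorem.
\end{proof}

\begin{lemma}\label{Lemma-coercivity}
There is $\delta_1>0$ such that, if $\|U\|_{X^{5/2}}\le\delta_1$, then $\|\eta\|_{H^2}\le\delta_0$ and
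\begin{equation}\label{coercivity}
c\|U\|_{X^{1/2}}^2\le\E\le C\|U\|_{X^{1/2}}^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta_1$ so small that $\|\eta\|_{H^2}\le\delta_0$ and $|\eta_x|\le1$. We write
\begin{align*}
\E={}&\int_\T\Bigl(\frac12\psi G_0\psi+\frac g2\eta^2+\frac{\kappa\eta_x^2}{1+\sqrt{1+\eta_x^2}}\Bigr)\d x\\
&+\int_\T\Bigl(\frac12\widetilde\psi\,(G(\eta)-G_0)\psi+\gamma\widetilde\psi\eta\eta_x+\frac{\gamma^2}6\eta^3\Bigr)\d x.
\end{align*}
The first integral is comparable to $\|U\|_{X^{1/2}}^2$. By \eqref{DN} and \eqref{interpolation}, the absolute value of the second is at most $C\|U\|_{X^{1/2}}\|U\|_{X^{3/2}}^2\le C\delta_1\|U\|_{X^{1/2}}^2$. This gives \eqref{coercivity} for small $\delta_1$.
\end{proof}

\section{The frequency-domain method}\label{Section-linear}

Without pressure, the linearization of \eqref{WW} at $U=0$ is $U_t+LU=0$, where
\[
L(a,b)=\bigl(-G_0b,\ (g-\kappa\partial_x^2)a-\gamma\partial_x^{-1}G_0b\bigr).
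\]
The operator $L$ is bounded from $X^{3/2}$ to $X^0$. In this section functions may take complex values, $j$ and $k$ are nonzero integers, and $\tau\in\R$ is a time frequency. No constant depends on $\tau$.

\subsection{Resonant modes}

For fixed $\tau$, define
\[
q_j=gj+\kappa j^3-\tau^2\coth(hj)-\gamma\tau,\qquad
\mu_j=|j|+\frac{|\tau|}{|j|^{1/2}}.
\]
The equation $q_j=0$ is the dispersion relation for the wave $e^{\ii(\tau t+jx)}$. The weight $\mu_j$ corresponds to the energy norm $\|\eta\|_{H^1}+\|\eta_t\|_{H^{-1/2}}$. We call $j$ resonant if it belongs to
\[
\Lambda=\{j\ne0:|q_j|<\kappa j^2/2\}.
\]

\begin{lemma}\label{Lemma-resonance}
For every $\tau\in\R$, the following statements hold.
\begin{itemize}
\item[(i)] The set $\Lambda$ has at most two elements.
\item[(ii)] If $j\notin\Lambda$, then $\mu_j^2\le C|q_j|$.
\item[(iii)] If $j\in\Lambda$, then $\mu_j\le C|\tau|$, and $\mu_j\le C\mu_k$ for every $k$.
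\end{itemize}
\end{lemma}

\begin{proof}
Let $j>k$ have the same sign. The vorticity cancels in $q_j-q_k$, and $\coth$ decreases on each half-line, so
\[
q_j-q_k\ge\kappa(j^3-k^3)\ge\kappa(j^2+k^2).
\]
Thus $j$ and $k$ cannot both be resonant, which proves (i).

Since $|\coth(hj)|\ge1$ and $|\gamma\tau|\le(\tau^2+\gamma^2)/2$, the definition of $q_j$ gives $\tau^2\le2|q_j|+C|j|^3$. Consequently,
\begin{equation}\label{mu-bound}
\mu_j^2\le C\bigl(j^2+|q_j|\bigr),
\end{equation}
and (ii) follows.

If $j\in\Lambda$, then
\[
\frac\kappa2|j|^3\le|gj+\kappa j^3|-|q_j|\le\tau^2\coth h+|\gamma\tau|.
\]
As $|j|\ge1$, this forces $|\tau|\ge c$, and then $|j|^3\le C\tau^2$. By \eqref{mu-bound},
\[
\mu_j\le C|j|\le C|\tau|^{2/3}\le C|\tau|.
\]
Finally, $|\tau|^{2/3}=|k|^{1/3}\bigl(|\tau||k|^{-1/2}\bigr)^{2/3}\le\mu_k$ for every $k$. This proves (iii).
\end{proof}

Any cut-off detects a sum of two modes, uniformly in their wave numbers.

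\begin{lemma}\label{Lemma-two-modes}
The number
\begin{equation}\label{dchi}
d_\chi=\int_\T\chi\d x-\sup_{n\in\mathbb Z\setminus\{0\}}\Bigl|\int_\T\chi e^{\ii nx}\d x\Bigr|
\end{equation}
is positive. For $j\ne k$ and $\alpha,\beta\in\mathbb C$,
\begin{equation}\label{two-modes}
\int_\T\chi\,\bigl|\alpha e^{\ii jx}+\beta e^{\ii kx}\bigr|^2\d x\ge d_\chi\bigl(|\alpha|^2+|\beta|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For each $n\ne0$, we have $|\int_\T\chi e^{\ii nx}\d x|<\int_\T\chi\d x$, because $e^{\ii nx}$ is not constant on an interval where $\chi>0$. These Fourier coefficients tend to zero as $|n|\to\infty$, so $d_\chi>0$. To obtain \eqref{two-modes}, expand the square and use $2|\alpha\beta|\le|\alpha|^2+|\beta|^2$.
\end{proof}

\subsection{An inequality for the linearized equations}

We now estimate the nonresonant modes by division by $q_j$, and the resonant ones by \eqref{two-modes}.

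\begin{prop}\label{Prop-linear}
For all $\tau\in\R$ and $V=(a,b)\in X^{3/2}$,
\begin{equation}\label{resolvent}
\|V\|_{X^{1/2}}^2\le C\|(\ii\tau+L)V\|_{X^0}^2+C\tau^2\int_\T\chi|a|^2\d x.
\end{equation}
Consequently, every $V=(a,b)\in L^2(\R;X^{3/2})\cap H^1(\R;X^0)$ satisfies
\begin{equation}\label{linear}
\int_\R\|V\|_{X^{1/2}}^2\d t\le C\int_\R\Bigl(\|V_t+LV\|_{X^0}^2+\int_\T\chi|a_t|^2\d x\Bigr)\d t.
\end{equation}
\end{prop}

\begin{proof}
Put $F=(f,p)=(\ii\tau+L)V$. In Fourier coefficients, this reads
\begin{equation}\label{modes}
\begin{aligned}
\ii\tau a_j-j\tanh(hj)\,b_j&=f_j,\\
(g+\kappa j^2)a_j+\ii\bigl(\tau+\gamma\tanh(hj)\bigr)b_j&=p_j.
\end{aligned}
\end{equation}
The first equation gives $|j||a_j|+|j|^{1/2}|b_j|\le C(\mu_j|a_j|+|f_j|)$. It is therefore enough to bound $\sum_j\mu_j^2|a_j|^2$ by the right-hand side of \eqref{resolvent}.

Eliminating $b_j$ from \eqref{modes}, we get
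\[
q_ja_j=\ii\bigl(\tau\coth(hj)+\gamma\bigr)f_j+jp_j.
\]
Since $1+|\tau|\le|j|^{1/2}\mu_j$ and $|j|\le\mu_j$, it follows that $|q_j||a_j|\le C\mu_j(|j|^{1/2}|f_j|+|p_j|)$. By Lemma~\ref{Lemma-resonance}(ii),
\begin{equation}\label{nonresonant}
\sum_{j\notin\Lambda}\mu_j^2|a_j|^2\le C\|F\|_{X^0}^2.
\end{equation}

Now let $j\in\Lambda$. By Lemma~\ref{Lemma-resonance}(i), the function $a-\sum_{k\notin\Lambda}a_ke^{\ii kx}$ consists of at most two modes. Applying \eqref{two-modes} to it and using Parseval's identity, we obtain
\[
d_\chi|a_j|^2\le2\int_\T\chi|a|^2\d x+4\pi\|\chi\|_{L^\infty}\sum_{k\notin\Lambda}|a_k|^2.
\]
We multiply by $\mu_j^2$ and use Lemma~\ref{Lemma-resonance}(iii) to find
\[
\mu_j^2|a_j|^2\le C\tau^2\int_\T\chi|a|^2\d x+C\sum_{k\notin\Lambda}\mu_k^2|a_k|^2.
\]
There are at most two such $j$, so this and \eqref{nonresonant} prove \eqref{resolvent}.

For \eqref{linear}, apply \eqref{resolvent} to the Fourier transform of $V$ in time, integrate in $\tau$, and use Plancherel's theorem.
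\end{proof}

\section{Decay of the relative energy}\label{Section-decay}

\subsection{Estimate of the nonlinear terms}

After the mean of the second equation is removed, \eqref{WW} becomes
\begin{equation}\label{perturbed}
U_t+LU=R(U)-(0,\widetilde P_{\rm ext}),\qquad R(U)=(R_1,\widetilde R_2),
\end{equation}
where
\begin{align*}
R_1&=(G(\eta)-G_0)\psi+\gamma\eta\eta_x,\\
R_2&=-N(\eta)\psi+\kappa\bigl(H(\eta)-\eta_{xx}\bigr)+\gamma\eta\psi_x+\gamma\partial_x^{-1}(G(\eta)-G_0)\psi.
\end{align*}
Note that $R_1$ has zero mean.

\begin{lemma}\label{Lemma-nonlinear}
If $U\in X^{5/2}$ and $\|\eta\|_{H^2}\le\delta_0$, then
\begin{equation}\label{nonlinear}
\|R(U)\|_{X^0}\le C\|U\|_{X^{5/2}}\|U\|_{X^{1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\|U\|_{X^{3/2}}$, which is comparable to $\|\eta\|_{H^2}+\|\widetilde\psi\|_{H^{3/2}}$. By \eqref{interpolation}, it suffices to show that $\|R_1\|_{H^{1/2}}+\|R_2\|_{L^2}\le CM^2$.

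The two terms containing $G(\eta)-G_0$ are covered by \eqref{DN}. Since $H^1$ is an algebra embedded in $L^\infty$, we have $\|\eta\eta_x\|_{H^1}+\|\eta\psi_x\|_{L^2}\le CM^2$. The remaining terms satisfy the pointwise bounds
\[
|H(\eta)-\eta_{xx}|\le\frac32\eta_x^2|\eta_{xx}|,\qquad|N(\eta)\psi|\le\frac12(\psi_x^2+w^2).
\]
These follow from $H(\eta)=(1+\eta_x^2)^{-3/2}\eta_{xx}$ and $(w+\eta_x\psi_x)^2\le(1+\eta_x^2)(w^2+\psi_x^2)$. The first bound gives $\|H(\eta)-\eta_{xx}\|_{L^2}\le C\|\eta\|_{H^2}^3\le CM^2$. For the second, the embedding $H^{1/2}\hookrightarrow L^4$ and \eqref{DN} give
\[
\|N(\eta)\psi\|_{L^2}\le C\bigl(\|\psi_x\|_{H^{1/2}}^2+\|w\|_{H^{1/2}}^2\bigr)\le CM^2.\qedhere
\]
\end{proof}

\subsection{The integral estimate and exponential decay}

It remains to apply Proposition~\ref{Prop-linear} to the solution itself, cut off in time.

\begin{theorem}\label{Thm-main}
Let $g,\kappa,h>0$ and $\gamma\in\R$, and let $\chi\in C^\infty(\T)$ be nonnegative and not identically zero. There are $\varepsilon_*>0$ and $C_*>0$, depending only on these data, with the following property. If $T>0$ and a regular solution of \eqref{WW}--\eqref{feedback} on $[0,T]$ satisfies
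\begin{equation}\label{smallness}
\sup_{0\le t\le T}\bigl(\|\eta(t)\|_{H^3}+\|\psi(t)-\langle\psi(t)\rangle\|_{H^{5/2}}\bigr)\le\varepsilon_*,
\end{equation}
then
\begin{equation}\label{main-integral}
\int_0^T\E(t)\d t\le C_*\E(0),\qquad\E(T)\le\frac{C_*}T\E(0),
\end{equation}
and
\begin{equation}\label{main-exponential}
\E(t)\le2\exp\Bigl(-\frac{\log2}{2C_*}t\Bigr)\E(0),\qquad0\le t\le T.
\end{equation}
\end{theorem}

\begin{proof}
Let $\varepsilon_*\le\delta_1$. By \eqref{smallness}, $\|U(t)\|_{X^{5/2}}\le\varepsilon_*$ on $[0,T]$, so Lemmas~\ref{Lemma-coercivity} and \ref{Lemma-nonlinear} apply at each time. In particular $\E\ge0$. By \eqref{balance}, $\E$ is nonincreasing and $\int_0^T\mathcal D\d t\le\E(0)$.

Set $\theta(t)=\min\{1,t,T-t\}$ on $[0,T]$. Then
\begin{equation}\label{theta}
\theta^2+|\theta'|^2\ge1\quad\text{a.e. on }[0,T],\qquad\int_0^T|\theta'|^2\d t\le2.
\end{equation}
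Let $V=(a,b)=\theta U$, extended by zero outside $[0,T]$. Since $\theta$ vanishes at both endpoints, Definition~\ref{Def-regular} and \eqref{time-regularity} show that $V\in L^2(\R;X^{3/2})\cap H^1(\R;X^0)$. By \eqref{perturbed},
\[
V_t+LV=\theta R(U)+\theta'U-\theta\,(0,\widetilde P_{\rm ext}),\qquad a_t=\theta\eta_t+\theta'\eta.
\]
We insert these expressions into \eqref{linear}. Using \eqref{nonlinear} and $\|\widetilde P_{\rm ext}\|_{L^2}^2\le C\mathcal D$, we obtain
\[
\int_0^T\theta^2\|U\|_{X^{1/2}}^2\d t\le C\varepsilon_*^2\int_0^T\theta^2\|U\|_{X^{1/2}}^2\d t+C\int_0^T\bigl(|\theta'|^2\|U\|_{X^{1/2}}^2+\mathcal D\bigr)\d t,
\]
with $C$ independent of $\varepsilon_*$ and $T$. Fix $\varepsilon_*$ so that $C\varepsilon_*^2\le1/2$, and absorb the first term on the right. Then \eqref{coercivity} and \eqref{theta} give
\[
\int_0^T\E\d t\le\int_0^T\bigl(\theta^2+|\theta'|^2\bigr)\E\d t\le C\int_0^T\bigl(|\theta'|^2\E+\mathcal D\bigr)\d t\le3C\,\E(0).
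\]
This is the first inequality in \eqref{main-integral}, with $C_*=3C$. The second follows because $\E$ is nonincreasing.

The equations are autonomous, so the second inequality can be applied on any subinterval of $[0,T]$. It shows that $\E$ is at least halved on each subinterval of length $2C_*$. Hence $\E(t)\le2^{-\lfloor t/(2C_*)\rfloor}\E(0)$, which implies \eqref{main-exponential}.
\end{proof}

\begin{remark}
Theorem~\ref{Thm-main} contains \cite[Theorem~4.11]{DZ26}. The cut-offs considered there are smooth and nonnegative with integral $2\pi$, and for every $s>5/2$ the smallness in $H^{s+1/2}\times H^s$ assumed there implies \eqref{smallness}. Both theorems concern solutions that remain small, and neither asserts their global existence. For even irrotational waves, the theorem of \cite{Alazard17} requires explicit bounds on $\eta$ alone. Our argument uses the bound on $\psi$ in \eqref{smallness}, and so does not replace that result.
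\end{remark}

\end{document}
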